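\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\def\demo#1{\medskip\noindent{\bf#1\enspace}}
\def\done{\hfill$\square$\medskip}
\def\calS{{\mathcal S}}
\def\calT{{\mathcal T}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\mm{{\mathfrak m}}
\def\size{\operatorname{size}}

\begin{document}

\title[When size decides mixing]{When size decides mixing: substitutions on any number of letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study topological mixing for primitive aperiodic substitutions on an
arbitrary alphabet. If the substitution matrix has no eigenvalue of modulus
one, we show that the subshift, and the tiling space for every choice of tile
lengths, is topologically mixing exactly when it is weakly mixing. This was
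previously known for two letters.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be a primitive aperiodic substitution on a finite alphabet
$\mathcal A$, and let $\calS\subset\mathcal A^{\Z}$ be its minimal subshift.
The \emph{population vector} of a word is the column vector that counts its
letters. The substitution acts on population vectors by a matrix $M$, with
Perron--Frobenius eigenvalue $\lambda$. A \emph{recurrence vector} is the
population vector of a word $u_i\cdots u_{j-1}$, where $u\in\calS$ and
$u_j=u_i$.

A function $f:\mathcal A\to(0,\infty)$, whose values we list in a row vector
$L$, turns letters into intervals and sequences into tilings of the line.
These tilings and their translates form a compact space $\calT_f$, on which
translation defines a minimal, uniquely ergodic flow $\mathbf T_t$. Let
$\Sigma$ be the set of $\xi\in\R$ for which the flow has an eigenfunction with
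eigenvalue $e^{2\pi i\xi t}$. The flow is \emph{weakly mixing} if
$\Sigma=\{0\}$. It is \emph{topologically mixing} if, for all nonempty open
sets $U$ and $V$, the set $\mathbf T_tU$ meets $V$ for every sufficiently
large $t$. The definitions for $\calS$ are analogous.

Clark and Sadun \cite{CS} showed that $\calT_f$ is never strongly mixing.
Extending work of Host \cite{H} on subshifts, they also determined when it is
weakly mixing.

\begin{thm}[Clark--Sadun]\label{cs}
A number $\xi$ belongs to $\Sigma$ if and only if $\xi LM^nv\to0\pmod1$ for
every recurrence vector $v$. The eigenfunctions can be taken to be continuous.
\end{thm}

A nonconstant continuous eigenfunction rules out topological mixing. Is this
the only obstruction? Not always: Dekking and Keane \cite{DK} found two weakly
mixing substitutions with the same matrix, only one of which is topologically
mixing. Their matrix has $1$ as an eigenvalue. Kenyon, Sadun and Solomyak
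\cite{KSS} proved that on \emph{two} letters the two properties are
equivalent, for subshifts and for tiling spaces, provided that the second
eigenvalue does not have modulus one. Their argument is specific to two
letters. Miro, Rust, Sadun and Tadeo \cite{MRST} carried the two-letter
theorem over to random substitutions, but to our knowledge the problem for
larger alphabets has remained open. We solve it here.

Call the pair $(\sigma,L)$ \emph{hyperbolic} if there is a polynomial $p$ with
integer coefficients and with no root of modulus one such that $Lp(M)v=0$ for
all recurrence vectors $v$. If $M$ has no eigenvalue of modulus one, this
holds for every $L$.

\begin{thm}\label{main}
If $(\sigma,L)$ is hyperbolic, then the following are equivalent:
\begin{enumerate}
\item $\calT_f$ is topologically mixing;
\item $\calT_f$ is weakly mixing;
\item no $\xi\ne0$ satisfies $\xi LM^nv\to0\pmod1$ for all recurrence vectors
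$v$.
\end{enumerate}
If $(\sigma,(1,\dots,1))$ is hyperbolic, then $\calS$ is topologically mixing
if and only if it is weakly mixing.
\end{thm}

The matrix may be singular or non-diagonalizable, its characteristic
polynomial may be reducible, and there is no Diophantine condition on the
lengths. By the example of Dekking and Keane, hyperbolicity cannot simply be
omitted.

\begin{cor}\label{cor}
\begin{enumerate}
\item Suppose that all eigenvalues of $M$ have modulus greater than one and
that the recurrence vectors span $\R^{\mathcal A}$. Then $\calT_f$ is
topologically mixing if and only if two of the tile lengths have irrational
ratio.
\item Suppose that $LM=\lambda L$ and that $\lambda$ has no algebraic
conjugate of modulus one. Then the self-similar tiling space $\calT_f$ is
topologically mixing if and only if $\lambda$ is not a Pisot number.
\end{enumerate}
\end{cor}

The proof follows the orbit $\xi LM^n$ of a frequency $\xi$ in a torus, and
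counts the times at which this orbit is away from the origin. In Section 2 we
set up this count and prove two arithmetic lemmas about it. In Section 3 we
estimate how much spectral mass a set of frequencies can carry. In Section 4
we show that, if topological mixing fails, a definite amount of mass is
carried by frequencies whose orbits leave the origin only boundedly often
between times $k/R$ and $k/2$. In Section 5 we show that this is incompatible
with weak mixing, and we give examples.

Several of our tools come from earlier work. The recoding by return words is
Durand's \cite{D}. Lemma \ref{osc} is a discrepancy estimate of the kind found
in \cite{A,KSS}, and Lemma \ref{basic}(a) is a version of the matrix Riesz
product estimate of Bufetov and Solomyak \cite{BS}. The arithmetic lemmas rest
on a theorem of Evertse \cite{E}, and are modelled on results about numbers
with few nonzero digits \cite{SS,St,BK}. Lemma \ref{count} is in the spirit of
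Fourier decay outside a sparse set of frequencies \cite{T}.

\section{Supertiles and frequencies}

In view of Theorem \ref{cs}, we need only show that weak mixing implies
topological mixing. We therefore fix a hyperbolic pair and assume either that
$\Sigma=\{0\}$, or that all lengths are $1$ and $\Sigma=\Z$. The second
alternative says that $\calS$ is weakly mixing. Fix nonempty open sets $U,V$,
in $\calT_f$ in the first case and in $\calS$ in the second. The letters $c,C$
denote positive constants that may change from line to line, endpoints of
ranges of integers are rounded when necessary, and $e(y)=e^{2\pi iy}$.

After passing to a power, $\sigma$ fixes some $u\in\calS$. Let $x$ be the
corresponding tiling. Cutting $u$ before each occurrence of the letter $u_0$
divides it into \emph{return words}, which come from a finite set
$\mathcal B$. The image of a return word is a concatenation of return words,
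so $\sigma$ induces a primitive substitution $\tau$ on $\mathcal B$. After
passing to a further power, all the words $\tau(\ell)$ begin with the same
$\ell_0\in\mathcal B$. Fix a large $k_0$. For each $n\ge0$, the tiling $x$ is
divided into patches $\sigma^{k_0+n}(\ell)$, which we call \emph{$n$-tiles}
with \emph{label} $\ell\in\mathcal B$. They are nested, and have lengths
comparable to $\lambda^n$.

If $k_0$ is large, every $0$-tile contains the words that define cylinder sets
inside $U$ and $V$. So there are step functions $\phi,\psi:\R\to\{0,1\}$,
whose restrictions to a $0$-tile depend only on its label and have positive
integral, such that $\mathbf T_rx\in U$ when $\phi(r)=1$ and
$\mathbf T_rx\in V$ when $\psi(r)=1$. In the subshift case we use the shift of
$u$ by $\lfloor r\rfloor$ in place of $\mathbf T_rx$, and take $\phi,\psi$
constant on the intervals $[j,j+1)$. Call $t>0$ \emph{bad} if
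$\phi(r)\psi(r+t)=0$ for all $r$. Our goal is to show that the bad times are
bounded.

Take the lattice generated by the population vectors $\pi_\ell$ of the
$0$-tiles, and divide by the sublattice of those $v$ with $LM^nv=0$ for all
$n\ge0$. Identify the quotient with $\Z^d$. From now on $M$, $L$ and
$\pi_\ell$ denote the induced integer matrix, row vector and generators. By
hyperbolicity, $M$ has no eigenvalue of modulus one, and $\lambda$ is still a
simple dominant eigenvalue. Row vectors split into expanding and contracting
parts, $\eta=\eta^u+\eta^s\in E^u\oplus E^s$. Write
\[
E^u=\R L_0\oplus E_0,\qquad L=L_0+L_1+L^s,\qquad L_1\in E_0,
\]
where $L_0M=\lambda L_0$ and $E_0$ is the invariant complement. Note that
$L_0\pi_\ell>0$. Fix $\rho\in(1/\lambda,1)$ such that $M^n$ on $E^s$ and
$M^{-n}$ on $E^u$ have norm $O(\rho^n)$.

Let $P_n(r)\in\Z^d$ be the signed sum of the $\pi_\ell$ over the $n$-tiles
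between the origin and the left endpoint of the $n$-tile containing $r$. That
endpoint is $LM^nP_n(r)$. The vectors $P_n(r)-MP_{n+1}(r)$ are bounded. Hence,
for $j\le n$ and $|r-r'|=O(\lambda^n)$,
\begin{equation}\label{prefix}
\eta P_j(r)=\eta M^{n-j}P_n(r')+O\big(|\eta^uM^{n-j}|+|\eta^s|\big).
\end{equation}
Given $t>0$, put
\[
v_n(r)=P_n(r+t)-P_n(r),\qquad s_n(r)=t-LM^nv_n(r).
\]
Thus $s_n(r)=O(\lambda^n)$ is the offset between the $n$-tiles of $x$ and of
$\mathbf T_tx$ at the point $r$. The step function $v_n$ has bounded jumps.

\begin{lem}\label{osc}
There is a constant $K$ such that, if $\eta\in E_0$ and $t\ge\lambda^{j+n}$
with $j,n\ge0$, then $\eta v_j$ has oscillation at least $c\rho^{-n}|\eta|$ on
every interval $J$ of length $Kt$.
\end{lem}

\demo{Proof.} We may assume that $t<\lambda^{j+n+1}$. Let $\Omega$ be the
oscillation, let $y$ be a value of $\eta v_j$ on $J$, and put
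$F(r)=\eta P_j(r)-yr/t$. Then $|F(r+t)-F(r)|\le\Omega$ on $J$. By
(\ref{prefix}), $F$ varies by at most $C|\eta M^n|$ on an interval of length
$t$, and so by at most $K\Omega+C|\eta M^n|$ on $J$. Given $h$, choose $K$ so
that $J$ contains $(j+n+h)$-tiles with every label. The increments of $F$
across these tiles show that
\[
\big|\eta M^{n+h}-(y/t)LM^{j+n+h}\big|\le C(K\Omega+|\eta M^n|),
\]
with $C$ independent of $h$. The vectors $LM^i$ stay at a positive angle from
$E_0$, so the left side is at least $c\rho^{-h}|\eta M^n|$. For a large fixed
$h$ we get $\Omega\ge c|\eta M^n|$. \done

\noindent\textbf{Definitions.\enspace} Write $\|\cdot\|$ for the distance to
the integer lattice. For a \emph{frequency} $\xi\in\R$, put
\[
\omega_n(\xi)=\xi LM^n,\qquad S(\xi;a,b)=\sum_{a\le n<b}\|\omega_n(\xi)\|.
\]
Fix $\delta>0$ with $\delta(1+|M|)<1/2$. We call $n$ an \emph{escape} of $\xi$
if $\|\omega_n(\xi)\|\ge\delta$, and we call $\xi$ \emph{quiet} on a range
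that contains none of its escapes. A number $\Delta$ has \emph{scale} $j$ if
$\lambda^{-j-1}<|\Delta|\le\lambda^{-j}$.
\medskip

The function $S(\xi;a,b)$ is even and subadditive in $\xi$, and it changes by
$O(1)$ when $\xi$ moves by $O(\lambda^{-b})$. A power of the substitution
takes any recurrence vector to a sum of population vectors of $0$-tiles, which
are themselves recurrence vectors. Hence
$\Sigma=\{\xi:\|\omega_n(\xi)\|\to0\}$.

Let $z_n=z_n(\xi)$ be an integer vector nearest to $\omega_n(\xi)$. The
vectors $\epsilon_n=z_{n+1}-z_nM$ are bounded, and vanish unless $n$ is an
escape. We have
\begin{equation}\label{expand}
\xi L^u=z_a^uM^{-a}+\sum_{a\le n<b}\epsilon_n^uM^{-n-1}+\eta M^{-b},
\qquad \eta\in E^u,\quad|\eta|\le C.
\end{equation}
If $\xi$ is quiet on $[a,b]$, then $\omega_n-z_n$ is a bounded orbit of $M$ on
that range, so
\begin{equation}\label{quiet}
\|\omega_n(\xi)\|\le C(\rho^{n-a}+\rho^{b-n}).
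\end{equation}
In particular, if $\xi$ has $m$ escapes in $[a,b)$, then
$\delta m\le S(\xi;a,b)\le C(m+1)$.

We turn to arithmetic. The \emph{size} of an algebraic number is the largest
modulus of its conjugates. A nonzero algebraic integer $y$ of degree at most
$D$ satisfies Liouville's inequality $|y|\ge\size(y)^{-D}$. On the generalized
eigenspaces of an eigenvalue $\mu\ne0$ we have, for all $n\in\Z$,
\begin{equation}\label{jordan}
M^n=\mu^{n-d}Q_n,\qquad Q_n=\sum_{i<d}\binom ni\mu^{d-i}(M-\mu)^i.
\end{equation}
The entries of $Q_n$ are algebraic integers whose size is polynomial in $|n|$.
Fix a right eigenvector $v_\lambda$ for $\lambda$ with entries in
$\Z[\lambda]$.

Call an eigenvalue \emph{active} if $L^u$ has a nonzero component in its
generalized eigenspace. We are in the \emph{resonant} case if $\lambda$ is a
Pisot number (integers included) and every active eigenvalue is
multiplicatively dependent on $\lambda$. In that case we pass to one more
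power of $\sigma$, so that $\lambda=\theta^q$ and all active eigenvalues are
positive powers of one Pisot number $\theta$. We then write $\mathcal O$ for
the ring of integers of $\Q(\theta)$, and $W$ for the sum of the active
generalized eigenspaces. These eigenspaces, and the projections onto them, are
defined over $\Q(\theta)$. Their other Galois conjugates are contracted by $M$.

\begin{lem}\label{res}
In the resonant case $\Sigma=\{0\}$. If $\lambda$ is Pisot, then $L_1\ne0$.
\end{lem}

\demo{Proof.} If either statement fails, then we are in the resonant case and
$\xi L^u\in\mathcal O^d$ for some $\xi\ne0$. (For the first statement, use
(\ref{expand}).) For each $i$ and all large $n$, the vector
$\theta^{-i}\xi L^uM^n$ lies in $\mathcal O^d$ and differs from its trace by
$o(1)$. Thus every $\theta^{-i}\xi$ lies in $\Sigma$, although $\Sigma$ is
discrete. \done

The following is a special case of \cite[Theorem 2]{E}, applied at one
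archimedean place after clearing denominators.

\begin{thm}[Evertse]\label{ev}
Let $\lambda,\mu$ be nonzero integers of a number field $F\subset\mathbb C$ of
degree $D$. For all $m$ and $\varepsilon>0$ there is $c>0$ with the following
property. Let $x_i=y_i\lambda^{p_i}\mu^{q_i}$ for $1\le i\le m$, where the
$y_i$ are integers of $F$ and $|p_i|,|q_i|\le n$. If no nonempty subsum of the
$x_i$ vanishes, then
\[
\Big|\sum_ix_i\Big|\ge c\,e^{-\varepsilon n}\prod_i\size(y_i)^{-D-1}\,
\max_i|x_i|.
\]
\end{thm}

\begin{lem}\label{nonpisot}
Suppose that $\lambda$ is not Pisot. There is $\gamma\in(0,1)$ such that
\[
S(\Delta;j+\gamma n,j+n)\to\infty\quad\text{and}\quad
S(\Delta;j,j+n)/\log n\to\infty
\]
as $n\to\infty$, uniformly over all $\Delta$ of scale $j\ge n/\gamma$.
\end{lem}

\demo{Proof.} By hyperbolicity, $\lambda$ has a conjugate $\mu\ne\lambda$ with
$|\mu|>1$. Let $v_\mu$ be the corresponding conjugate of $v_\lambda$. Put
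$y_i=z_i(\Delta)v_\mu$, $a=j+\gamma n$ and $b=j+n$. If $\gamma$ is small, then
for $a\le i\le b$ all conjugates of $y_i$ are bounded, except for
$z_iv_\lambda$, whose modulus is comparable to $\lambda^{i-j}$. Now
\[
y_b=y_a\mu^{b-a}+\sum_{a\le i<b}(\epsilon_iv_\mu)\mu^{b-1-i}.
\]
For large $n$ no subsum containing the first term vanishes, because that term
dominates after we conjugate $\mu$ to $\lambda$. Suppose that $S(\Delta;a,b)$
stays bounded. Then so does the number of nonzero terms. Deleting vanishing
subsums and using Theorem \ref{ev} and Liouville's inequality, we obtain
$|y_b|\ge c\,e^{-C\gamma n}|\mu|^{(1-\gamma)n}$, where $C$ depends only on
$\lambda$. For small $\gamma$ this contradicts the boundedness of $y_b$. The
second limit follows by applying the first to $n,\gamma n,\gamma^2n,\dots$.
\done

Fix $C_0\ge4$ with $\lambda^{1/C_0}\le\rho^{-1/4}$.

\begin{lem}\label{indep}
Suppose that some active eigenvalue $\mu$ is multiplicatively independent of
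$\lambda$. Fix $H$ and $R$, and let $k$ be large. If $\Delta,\Delta'$ have
scales $j,j'\in[k/R,k/C_0]$, and if $S(\Delta;0,k/2)$ and $S(\Delta';0,k/2)$
are at most $H$, then $j'<2j$.
\end{lem}

\demo{Proof.} Suppose that this fails along a sequence of $k$. Choose a
generalized right eigenvector $v$ for $\mu$, with algebraic integer entries,
such that $Lv\ne0$. By (\ref{expand}) and (\ref{jordan}),
\[
\Delta Lv=\sum_iy_i\mu^{-q_i}+O(\rho^{k/2}),
\]
where there are boundedly many terms, $0\le q_i\le k$, and the $y_i$ are
algebraic integers of size $k^{O(1)}$. Delete vanishing subsums. The sum has
modulus comparable to $\lambda^{-j}$, so by Theorem \ref{ev} its largest term
has modulus $\lambda^{-j+o(k)}$. Pass to a subsequence along which the number
of terms is constant and each $q_i/k$ converges. Collecting the terms with the
least limit gives
\[
\Delta Lv=y\mu^{-r}(1+O(e^{-ck})),\qquad |\mu|^r=\lambda^{j+o(k)},
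\]
with $y$ an algebraic integer of size $e^{o(k)}$. The same argument applies to
$\Delta'$, and with $\lambda$ in place of $\mu$. Comparing the two resulting
expressions for $\Delta/\Delta'$, we find
\[
y'\lambda^n=y''\mu^{n'}(1+O(e^{-ck})),\qquad n=j'-j+o(k),
\]
where $y',y''$ are nonzero algebraic integers of size $e^{o(k)}$. Theorem
\ref{ev}, with two terms, forces $y'\lambda^n=y''\mu^{n'}$. So
$\lambda^n\mu^{-n'}$ has logarithmic height $o(k)$. But by independence its
height is at least $c(|n|+|n'|)$, and $n\ge k/R-o(k)$. \done

\section{Spectral estimates}

Let $\bar\psi>0$ be the mean of $\psi$. Restrict $\psi-\bar\psi$ to an
$n$-tile with label $\ell$, translate the tile to begin at $0$, and let
$A_{n,\ell}(\xi)$ be the Fourier transform of the result. Put
\[
\alpha_n(\xi)=\max_\ell\frac{|A_{n,\ell}(\xi)|}{\lambda^nL_0\pi_\ell},\qquad
w_n(I)=\sup_I\alpha_n^2,\qquad d\mm_k=\lambda^k\alpha_k(\xi)^2\,d\xi.
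\]
The measure $\mm_k$ stands in for the spectral measure of $\psi$, and
\emph{mass} will mean (outer) $\mm_k$-measure. An \emph{$n$-interval} is an
interval of length at most $\lambda^{-n}$. The \emph{$n$-grid} is the
partition of $\R$ at the multiples of $\lambda^{-n}$. We use the large sieve
inequality in the following form: if $I$ is an $n$-interval and $X\subset\R$
is finite and $c\lambda^n$-separated, then
\begin{equation}\label{sieve}
\int_I\Big|\sum_{p\in X}e(\xi p)\Big|^2d\xi\le C\lambda^{-n}\,\#X.
\end{equation}

\begin{lem}\label{basic}
\begin{enumerate}
\item[(a)] The functions $\alpha_n$ are nonincreasing in $n$, and
$\alpha_b(\xi)\le Ce^{-cS(\xi;a,b)}\alpha_a(\xi)$ for $a\le b$.
\item[(b)] If $I$ is an $n$-interval and $n\le k$, then $\mm_k(I)\le Cw_n(I)$.
\item[(c)] The sum of $w_n(I)$ over the $n$-grid is at most $C$.
\item[(d)] The measures $\mm_k$ are bounded and tight, and their weak limits
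have no atoms.
\end{enumerate}
\end{lem}

\demo{Proof.} Dividing a $k$-tile into $n$-tiles gives
\begin{equation}\label{split}
A_{k,\ell'}(\xi)=\sum_\ell A_{n,\ell}(\xi)\sum_pe(-\xi p),
\end{equation}
where $p$ runs over the positions of the $n$-tiles with label $\ell$. The
triangle inequality shows that $\alpha_k\le\alpha_n$. For a fixed $n_0$, every
word $\tau^{n_0}(\ell')$ contains every word $\tau(\ell)\ell_0$, and the
latter begins and ends with $\ell_0$. When $k=n+n_0$, these two occurrences of
$\ell_0$ contribute terms to (\ref{split}) whose phases differ by
$\omega_{n+1}\pi_\ell$. Since the $\pi_\ell$ generate $\Z^d$, it follows that
$\alpha_{n+n_0}\le(1-c\|\omega_{n+1}\|^2)\alpha_n$. Iterating along the
residue class modulo $n_0$ with the most escapes proves (a).

Part (b) follows from (\ref{split}) and (\ref{sieve}). For (c), let
$A=A_{n,\ell}$. By Plancherel's theorem,
\[
\sum_I\sup_I|A|^2\le\lambda^n\int|A|^2+2\int|AA'|\le C\lambda^{2n}.
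\]
Boundedness and tightness follow from (b) and (c) with $n=0$. Next,
$\alpha_n(\xi)\to0$ for every $\xi$. For $\xi\notin\Sigma$ this follows from
(a), and for $\xi=0$ from the uniform frequencies of tiles. In the subshift
case, $\alpha_n$ vanishes at the nonzero integers. Since each $\alpha_n$ is
continuous, (b) now rules out atoms. \done

Here is a first consequence. Let $a\le b\le k$, and suppose that the part of a
set $E$ in each $a$-interval can be covered by $B$ $b$-intervals. Then (a),
(b) and (c) give
\begin{equation}\label{cover}
\mm_k\{\xi\in E:S(\xi;a,b)\ge H\}\le CBe^{-cH}.
\end{equation}
The next lemma says that mass does not spread out while a frequency is quiet.

\begin{lem}\label{annulus}
For each $\varepsilon>0$ there is $D$ with the following property. If $\xi^*$
is quiet on $[a,b]$ and $b\le k$, then for every interval $I$,
\[
\mm_k\{\xi\in I:\lambda^{4D-b}\le|\xi-\xi^*|\le\lambda^{-a-4D}\}
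\le\varepsilon\,w_a(I).
\]
\end{lem}

\demo{Proof.} We may assume that $b-a\ge8D$. Let $G(\xi)=\sum_pe(-\xi p)$ be
one of the inner sums in (\ref{split}), with $n=a$. It suffices to show that
the integral of $|G|^2$ over the indicated annulus about $\xi^*$ is
$o(\lambda^{k-2a})$, uniformly, as $D\to\infty$. The function
\[
F_T(r)=\frac1T\sum_{r\le p<r+T}e(-\xi^*p)
\]
has Fourier transform $G(\xi^*+\Delta)\int_0^1e(\Delta Ty)\,dy$. Take
$T=\lambda^{a+2D}$ and $T'=\lambda^{b-2D}$. On the annulus, the last factor is
near $1$ for $T$ and near $0$ for $T'$. Our integral is therefore at most
$4\int|F_T-F_{T'}|^2$.

Both functions are $O(\lambda^{-a})$, and they are supported in an interval of
length $O(\lambda^k)$. Within one $(b-D)$-tile, the left endpoints of the
$(a+D)$-tiles differ by sums $\sum LM^nd_n$, where $a+D\le n<b-D$ and the
$d_n\in\Z^d$ are bounded. By (\ref{quiet}), the values of $e(-\xi^*\,\cdot)$
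at these endpoints agree to within $O(\rho^D)$. The contribution of an
$(a+D)$-tile to the sum in $F_T$ is this phase times a number that depends
only on its label. Windows of length $T$ or $T'$ contain at least $c\lambda^D$
such tiles, and the labels have uniform frequencies. Hence
$F_T(r)-F_{T'}(r)=o(\lambda^{-a})$, unless $[r,r+T']$ contains an endpoint of
a $(b-D)$-tile. The exceptional $r$ form a set of measure $O(\lambda^{k-D})$.
\done

\noindent\textbf{Definition.\enspace} A set $E$ of frequencies is
\emph{$m$-thin} on $[a,b)$ if we can attach to each $\xi\in E$ a set
$J(\xi)\subset[a,b)$ of at most $m$ integers so that the following holds:
whenever $\xi,\xi'\in E$ and the scale of $\xi-\xi'$ lies in $[a,b)$, that
scale belongs to $J(\xi)\cup J(\xi')$. If $m=0$, we say that $E$ \emph{does
not branch} on $[a,b)$.

\begin{lem}\label{thin}
For all $m$ and $\varepsilon>0$ there is $H$ such that, if $E$ is $m$-thin on
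$[a,b)$ and $b\le k$, then $\mm_k\{\xi\in E:S(\xi;a,b)\ge H\}\le\varepsilon$.
\end{lem}

\demo{Proof.} By Lemma \ref{basic}(c), it is enough to prove the bound
$\varepsilon w_a(I)$ when $E$ lies in an $a$-interval $I$. We use induction on
$m$. Choose $\xi_0\in E$ with $\min J(\xi_0)$ as large as possible, where
$\min\emptyset=\infty$. Let $Y_n$ be the set of $\xi\in E$ for which
$\xi-\xi_0$ has scale $n$. If $a\le n<b$ and $\xi\in Y_n$, then
$\min J(\xi)\le n$. So $Y_n$ is empty if $m=0$, and otherwise it is
$(m-1)$-thin on $[n+1,b)$.

Take $H_1$ large. Let $n^*\le b$ be the first integer with
$S(\xi_0;a,n^*)\ge H_1$. By Lemma \ref{basic}, the points of $I$ within
$\lambda^{-n^*}$ of $\xi_0$ have mass at most $\varepsilon w_a(I)/3$. If there
is no such integer, put $n^*=b$. These points then satisfy
$S(\xi;a,b)\le H_1+C$, and can be ignored. This settles the case $m=0$.

The number of escapes of $\xi_0$ in $[a,n^*)$ is bounded in terms of $H_1$.
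Apply Lemma \ref{annulus} to each quiet stretch of $\xi_0$ in this range. It
shows that, apart from a bounded number of them, the sets $Y_n$ with $n<n^*$
have total mass at most $\varepsilon w_a(I)/3$. Each remaining $Y_n$ is
covered by boundedly many $(n+1)$-intervals $I'\subset I$. On these we have
$w_{n+1}(I')\le w_a(I)$ and $S(\xi;a,n+1)\le H_1+C$. The inductive hypothesis,
with a sufficiently small $\varepsilon$, completes the proof. \done

\section{Bad times}

This section is devoted to the following statement.

\begin{prop}\label{sparse}
Suppose that the bad times are unbounded. There are $c_0>0$ and a compact set
$\Xi$ disjoint from $\Sigma$ with the following property. For every $R\ge4$
there is $H$ such that, for all large $k$, the set
\[
E_k(R)=\{\xi\in\Xi:S(\xi;k/R,k/2)\le H\}
\]
satisfies $\mm_k(E_k(R))\ge c_0$.
\end{prop}

Fix a constant $K_1$ that is large compared with the $K$ of Lemma \ref{osc},
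and let $B_j(r)=[r-K_1\lambda^j,r+K_1\lambda^j]$. The \emph{$j$-type} of $r$
records the labels of the $j$-tiles containing $r$ and $r+t$, and those of a
fixed number of their neighbors on each side. We take enough neighbors to
reach a distance $2K_1\lambda^j$. The number of types is at most a constant
$Q$.

Let $t$ be bad. Let $\nu$ be a finitely supported measure on points of a
single $k$-type, with total weight between $1/Q$ and $1$, and put
\[
Z(\xi)=\int e(\xi s_k(r))\,d\nu(r).
\]
For $r$ of this type, let $p$ and $p'$ be the left endpoints of the $k$-tiles
containing $r$ and $r+t$. Let $\Phi$ be $\phi(p+\cdot)$ restricted to the
first tile, and let $\Psi$ be $\psi(p'+\cdot)-\bar\psi$ restricted to the
recorded patch around the second. These functions depend only on the type.
Since $t$ is bad,
\[
\int\Phi(y)\Psi(y+s_k(r))\,dy=-\bar\psi\int\Phi\le-c\lambda^k.
\]
Average over $\nu$, and apply Plancherel's theorem and the Cauchy--Schwarz
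inequality. As $\int\Phi^2\le C\lambda^k$ and $|\hat\Psi|\le C\lambda^k\alpha_k$,
we get $\int|Z|^2d\mm_k\ge c$. By Lemma \ref{basic}(d), there are
$\varepsilon_0,c_0>0$ and a compact set $\Xi$ disjoint from $\Sigma$ such
that, for large $k$,
\begin{equation}\label{large}
E=\{\xi\in\Xi:|Z(\xi)|\ge2\varepsilon_0\}\quad\text{satisfies}\quad
\mm_k(E)\ge2c_0.
\end{equation}
These choices do not depend on $t$ or $\nu$. For each large $k$ we shall take
a very large bad $t$ and construct a suitable $\nu$. The construction depends
on whether $\lambda$ is Pisot.

\demo{Proof of Proposition \ref{sparse} when $\lambda$ is Pisot.}
By Lemma \ref{res}, $L_1\ne0$. Put
$\beta(n)=\lfloor\log_\lambda|L_1M^n|\rfloor$. Then $\beta(n)/n$ has a limit
in $(0,1)$, and $\beta(n+i)-\beta(n)\ge ci-C$ for $i\ge0$. Let $k_1=\beta(k)$
and $k_{i+1}=\beta(k_i)$. By (\ref{prefix}), $\eta v_k=O(|\eta|)$ for
$\eta\in E^s$, so
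\[
s_k(r)=t-\lambda^kL_0v_k(r)-L_1M^kv_k(r)+O(1).
\]
The function $L_1M^kv_k$ has jumps $O(\lambda^{k_1})$. If $t$ is large, its
oscillation exceeds $\lambda^k$, by Lemma \ref{osc}. So there are
$c\lambda^{k-k_1}$ points at which its values are $\lambda^{k_1}$-separated
and lie in an interval of length $\lambda^k$. Since $s_k=O(\lambda^k)$, the
values of $L_0v_k$ at these points lie in an interval of bounded length. Up to
a fixed factor they are algebraic integers whose other conjugates are bounded,
so there are only boundedly many of them.

We can therefore keep $c\lambda^{k-k_1}$ points with a common value of
$L_0v_k$ and a common type. Their offsets are $c\lambda^{k_1}$-separated. Let
$\nu$ be the uniform probability on these points. By (\ref{sieve}),
$\int_I|Z|^2\le C\lambda^{-k}$ for each $k_1$-interval $I$. Since
$|Z'|\le C\lambda^k$, the set $E\cap I$ is covered by boundedly many
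$k$-intervals. By (\ref{cover}), $S(\xi;k_1,k)$ is bounded on $E$, once we
discard a set of arbitrarily small mass.

We claim that a set on which $S(\xi;a,b)\le H$ is $m$-thin on
$[\beta(a),\beta(b))$, where $m$ depends only on $H$ and $a$ is large. Let $G$
be the minimal polynomial of $\lambda$, evaluated at $M$. This integer matrix
annihilates $L_0$ and is invertible on $E_0$. Suppose that $\Delta=\xi-\xi'$
has scale $j\in[\beta(a),\beta(b))$. Let $n$ be the first integer for which
$|\Delta L_1M^nG|$ exceeds a small fixed constant. Then this norm is below
$1/4$, and $\beta(n)=j+O(1)$. Unless $j$ is within $O(1)$ of an end of its
range, $n\in[a,b)$. As
\[
\omega_n(\Delta)G=\Delta L_1M^nG+o(1),
\]
we have $\|\omega_n(\Delta)\|\ge c$. So $\|\omega_n\|\ge c/2$ at $\xi$ or at
$\xi'$. Each frequency in the set has at most $2H/c$ such $n$ in $[a,b)$, and
the claim follows.

The claim and Lemma \ref{thin} extend the bound on $S$ from $[k_1,k)$ to
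$[k_2,k_1)$, then to $[k_3,k_2)$, and so on. Each step costs as little mass as
we please, and the number of steps needed to pass $k/R$ depends only on $R$.
\done

For the rest of the section, $\lambda$ is not Pisot. Let $E_1\subset E_0$ be
the real invariant subspace belonging to the conjugates $\mu\ne\lambda$ of
$\lambda$ with $|\mu|>1$. It is nonzero. For $v\in\Z^d$ and $\eta\in E_1$, the
number $L_0v$ determines $\eta v$, by Galois conjugation.

Call an interval \emph{$j$-rich} if $L_0v_j$ takes more than $Q$ values on it.
Since $v_j$ has bounded jumps, an interval is $j$-rich whenever $\eta v_j$ has
large enough oscillation on it for some unit vector $\eta\in E_1$. Given an
integer $N$, call $r$ \emph{$j$-live} if $B_j(r)$ is $(j-N)$-rich.

\begin{lem}\label{live}
Given $\Omega$, the following holds for all large $N$ and all $j\ge j_0(N)$.
If $r$ is $j$-live and $\eta\in E_1$, then there are $(j-2N)$-live points
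$r',r''$ within $2K_1\lambda^j$ of $r$ such that
\[
|\eta(v_{j-2N}(r')-v_{j-2N}(r''))|\ge\Omega|\eta|.
\]
\end{lem}

\demo{Proof.} Take $|\eta|=1$. We first prove the following claim, with
constants independent of $N$, for large $i$. Let $J$ be an $i$-rich interval
of length at most $2K_1\lambda^{i+N}$, and let $r_0\in J$. Then there is
$r_1\in J$ such that $|\eta(v_i(r_1)-v_i(r_0))|\le C$ and such that
$\eta v_{i-N}$ has oscillation at least $c\rho^{-N}$ on $B_i(r_1)$. For large
$N$, such a point is $i$-live.

Grow an interval around $r_0$ in $J$, one step of $v_i$ at a time, until
$L_0v_i$ has taken $Q+1$ values. Each of these values has the form
$L_0(v_i(r_0)+v)$, where $v$ is a sum of at most $Q$ jumps. So distinct values
differ by at least $c$, and $\eta v_i$ stays within $C$ of $\eta v_i(r_0)$.
Choose two points $r_1,r_2$ with different values and the same $i$-type. By
(\ref{prefix}), $(L_1+L^s)M^iv_i$ varies by $o(\lambda^i)$ on $J$. Hence,
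after exchanging the two points if necessary,
\[
c\lambda^i\le t':=s_i(r_2)-s_i(r_1)\le C\lambda^i.
\]
Let $p_1,p_2$ be the left endpoints of the $i$-tiles containing $r_1,r_2$.
Because the types agree, for $0\le y\le Kt'$ the difference
$v_{i-N}(p_2+y)-v_{i-N}(p_1+y)$ equals a constant plus
\[
P_{i-N}(p_1+t+y+t')-P_{i-N}(p_1+t+y).
\]
By Lemma \ref{osc}, with $t'$ in place of $t$, its pairing with $\eta$ has
oscillation at least $c\rho^{-N}$. So one of $r_1,r_2$ satisfies the claim.

Now apply the claim to $B_j(r)$, with $i=j-N$. It gives a $(j-2N)$-rich
interval $B_{j-N}(r_1)$ on which $\eta v_{j-2N}$ has oscillation at least
$c\rho^{-N}$. Apply the claim again in this interval, with $i=j-2N$, at a
maximum and at a minimum of $\eta v_{j-2N}$. This produces $r'$ and $r''$.
\done

Choose $\gamma_1,\gamma_2\in(0,1/2)$ such that
\begin{equation}\label{gammas}
|L_1M^{(1+\gamma_1)k}|=o(\lambda^{(1-\gamma_2)k}),\qquad
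\rho^{-\gamma_1}>\lambda^{d\gamma_2}.
\end{equation}
Take $\Omega$ large compared with $1/\varepsilon_0$, take $N$ as in Lemma
\ref{live}, and let $t\ge\lambda^{2k}$ be bad. If $\lambda^{j-1}<t\le\lambda^j$,
then every point is $j$-live, by Lemma \ref{osc}. Descending by Lemma
\ref{live}, we reach a live point at a level between $(1+\gamma_1)k-2N$ and
$(1+\gamma_1)k$.

We make this point the root of a tree. The children of a node $r$ of level $j$
are $(j-2N)$-live points within $2K_1\lambda^j$ of $r$, one for each value of
$v_{j-2N}$ that occurs at such points. Their number is bounded in terms of
$N$. We stop at a level in $[k,k+2N)$. All descendants of a node of level $j$
lie within $3K_1\lambda^j$ of it. Choose a random branch by picking children
uniformly. Some $k$-type occurs at the leaf with probability at least $1/Q$.
Let $\nu$ be the distribution of the leaf, restricted to that type, and let
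$E$ be as in (\ref{large}).

\begin{lem}\label{count}
The part of $E$ in any $(1-\gamma_2)k$-interval is covered by $k^{O(1)}$
$k$-intervals.
\end{lem}

\demo{Proof.} For a node $o$, let $Z_o(\xi)$ be the expectation, given that
the branch passes through $o$, of $e(\xi s_k)$ times the indicator of the
chosen type, both evaluated at the leaf. Along the branch this is a martingale
that is bounded by $1$ and starts at $Z(\xi)$. Let $\delta_1>0$ be small in
terms of $N$. Call $o$ \emph{marked} for $\xi$ if
$|Z_{o'}(\xi)-Z_o(\xi)|>\delta_1$ for some child $o'$.

By orthogonality of the increments, the expected number of marked nodes on the
branch is bounded. If $\xi\in E$, optional stopping shows that, with
probability at least $\varepsilon_0$, we have $|Z_o(\xi)|\ge\varepsilon_0$
along the whole branch. So for a suitable constant $m$, with probability at
least $\varepsilon_0/2$ the branch has this property and has at most $m$
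marked nodes. Call such a branch \emph{good} for $\xi$.

Let $X$ be a $\lambda^{-k}$-separated subset of $E$ in a
$(1-\gamma_2)k$-interval. Fix a branch that is good for a proportion
$\varepsilon_0/2$ of $X$. The closure of $\R L_0$ in $\R^d/\Z^d$ is a torus,
whose tangent space belongs to the conjugates of $\lambda$. Cover it by
boundedly many balls of radius $\delta_1$. Sort the $\xi\in X$ for which the
branch is good according to the ball containing $\xi\lambda^kL_0$ and the set
of marked nodes. There are $O(k^m)$ classes. We show that each has bounded
cardinality.

Let $\eta(\xi)$ be the $E_1$-coordinate of $\xi\lambda^kL_0$ in its ball. For
distinct $\xi,\xi'$ in one class, put $\Delta=\xi-\xi'$ and
$\eta=\eta(\xi)-\eta(\xi')$. Then
\[
\Delta\lambda^kL_0=z+\kappa L_0+\eta+\eta',
\]
where $z\in\Z^d$, $\eta'\in E^s$, and $\kappa,\eta,\eta'$ are $O(\delta_1)$.
The vector $z$ is nonzero and tangent to the torus. So, with $v_\mu$ as in
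Lemma \ref{nonpisot}, $zv_\mu=-\eta v_\mu$ is a nonzero algebraic integer of
size $O(\lambda^{\gamma_2k})$. Thus $|\eta|\ge c\lambda^{-d\gamma_2k}$. By
(\ref{prefix}) and (\ref{gammas}), $(L_1+L^s)M^kv_k$ varies over the leaves by
$o(\lambda^{(1-\gamma_2)k})$, and consequently $L_0v_k$ varies by $O(1)$. It
follows that there is a number $y$ such that, at every leaf $r$,
\[
\Delta s_k(r)\equiv y-\eta v_k(r)+O(\delta_1)\pmod1.
\]

Let $o$ be a node of our branch whose children have level $j$, and put
$h_j=|\eta M^{j-k}|$. By (\ref{prefix}), each child $r'$ satisfies
\begin{equation}\label{phase}
Z_{r'}(\xi)=e\big(y-\eta M^{j-k}v_j(r')\big)Z_{r'}(\xi')+O(h_j+\delta_1).
\end{equation}
The implied constant is independent of $N$ and $\Omega$. By Lemma \ref{live},
there are two children whose phases in (\ref{phase}) differ by an amount
between $\Omega h_j$ and $C_Nh_j$. Now $h_j$ is $O_N(\delta_1)$ at the bottom
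of the tree, it is large at the top by (\ref{gammas}), and it changes by a
bounded factor from one generation to the next. So we can choose $o$ with
$c_N\le h_j\le1/(2C_N)$, and we may assume that $\delta_1\le c_N$. If $o$ were
unmarked, then (\ref{phase}) for these two children would give
$\varepsilon_0\Omega h_j\le Ch_j$, contrary to the choice of $\Omega$.

Color the pair $\{\xi,\xi'\}$ by this marked node. There are at most $m$
colors. In a monochromatic set, the points $\eta(\xi)M^{j-k}$ have mutual
distances between $c_N$ and $1$, so there are boundedly many of them. Ramsey's
theorem now bounds the cardinality of the class. \done

\demo{Proof of Proposition \ref{sparse} when $\lambda$ is not Pisot.}
By Lemma \ref{count} and (\ref{cover}), we may discard mass $o(1)$ and assume
that $S(\xi;(1-\gamma_2)k,k)\le C\log k$ on $E$. Differences of elements of
$E$ obey twice this bound. By the second limit in Lemma \ref{nonpisot}, $E$
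does not branch on $[a,b)=[(1-\gamma_2)k,(1-\gamma_2/2)k)$. By Lemma
\ref{thin}, we may discard a little more mass and assume that $S(\xi;a,b)$ is
bounded on $E$.

Put $n=k\min(\gamma/2R,\gamma_2/2)$. If $a\ge k/R$ and $a-\gamma n\le j<a$,
then $j\ge n/\gamma$ and $[j+\gamma n,j+n)\subset[a,b)$. By the first limit in
Lemma \ref{nonpisot}, $E$ does not branch on $[a-\gamma n,a)$. So Lemma
\ref{thin} lets us replace $a$ by $a-\gamma n$, at an arbitrarily small cost
in mass. After a number of steps that depends only on $R$, we have $a<k/R$.
\done

\section{Topological mixing}

We continue to suppose that the bad times are unbounded, and we derive a
contradiction from Proposition \ref{sparse}. We first show that $L$ is
extremely well approximated by vectors that do admit eigenvalues. We then look
at the time when such an approximation breaks down. The frequencies that were
quiet all leave the origin together at that time, and only countably many of
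them can settle down again.

\begin{lem}\label{calm}
For each $A\ge2$ there are $A'$ and $c_1>0$ with the following property.
Suppose that $\mm_k(E)\ge c_0/2$ and that $E$ does not branch on $[n,A'n)$,
where $1\le n\le k/A'$. Then a subset of $E$ of mass at least $c_1$ is quiet
on a common range $[n',An']\subset[n,A'n)$.
\end{lem}

\demo{Proof.} By Lemma \ref{thin} there is an integer $r$ such that a subset
of mass $c_0/4$ has fewer than $r$ escapes in $[n,A'n)$, whatever $A'$ may be.
Take $A'=(A+1)^r$. The range then contains $r$ disjoint ranges of the form
$[n',An']$, and each frequency in the subset is quiet on one of them. \done

\begin{lem}\label{nobranch}
Outside the resonant case, for each $A'$ there is $R$ such that, for all large
$k$, the set $E_k(R)$ does not branch on some range
$[n,A'n)\subset[k/R,k/4]$.
\end{lem}

\demo{Proof.} A difference $\Delta$ of elements of $E_k(R)$ with scale in
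$[k/R,k/C_0]$ has $S(\Delta;0,k/2)\le2H+C$. If $\lambda$ is not Pisot, Lemma
\ref{nonpisot} shows that there is no such difference. If $\lambda$ is Pisot,
Lemma \ref{indep} shows that all such scales agree to within a factor of $2$.
It remains to take $R$ large. \done

\begin{lem}\label{long}
There is a sequence of triples $(\xi_0,a,b)$, with $a\to\infty$ and
$b/a\to\infty$, and with $\xi_0$ in a fixed compact set disjoint from
$\Sigma$, such that
\begin{equation}\label{approx}
\xi_0L^u=z^uM^{-a}+g,
\end{equation}
where $z\in\Z^d$, $|z|=O(\lambda^a)$, $g\in E_0$ and $1\le|gM^b|\le C$.
\end{lem}

\demo{Proof.} We first find frequencies, in a fixed compact set disjoint from
$\Sigma$, that are quiet on ranges $[a,b']$ with $a$ and $b'/a$ arbitrarily
large. Outside the resonant case, Lemmas \ref{calm} and \ref{nobranch} supply
them. In the resonant case Lemma \ref{calm} supplies them, unless for some $R$
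and infinitely many $k$ there is a $\Delta$ of scale $j\in[k/R,k/C_0]$ with
$S(\Delta;0,k/2)$ bounded.

Given such a $\Delta$, let $N_0$ be a common denominator for the projections
onto the active generalized eigenspaces, and put $\xi=N_0\lambda^j\Delta$.
Then $N_0/\lambda\le|\xi|\le N_0$, so $\xi$ stays away from $\Sigma=\{0\}$.
Projecting (\ref{expand}) to $W$ and using (\ref{jordan}), we get
\[
\xi L^u=\sum_{i=1}^m\theta^{-r_i}y_i+O(\rho^{k/4}).
\]
Here $m$ is bounded, $r_i\in\Z$, and the vectors $y_i\in W\cap\mathcal O^d$
have entries of size $k^{O(1)}$. Given $A$, choose
$n\in[\sqrt k,A^m\sqrt k]$ such that no $r_i$ lies in $(n,An)$, and let $y$ be
the sum of the terms with $r_i\le n$. For large $k$ we have
$|\xi L^u-y|\le\theta^{-An/2}$. For $i\ge Cn$, with $C$ independent of $A$,
the vector $yM^i$ lies in $\mathcal O^d$ and differs from its trace by $o(1)$.
So $\xi$ is quiet on $[Cn,An/4q]$, as required.

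Now let $\xi$ be quiet on $[a,b']$, and apply (\ref{expand}) with
$z=z_a(\xi)$. Moving $\xi$ by $O(\lambda^{-b'})$ removes the $L_0$-component
of the error. This gives (\ref{approx}), with $g\in E_0$ and
$|gM^{b'}|\le C$. If $g$ were zero, then $\xi_0$ would lie in $\Sigma$. So we
may let $b$ be the first integer from $b'$ on with $|gM^b|\ge1$. \done

From now on all limits are taken along this sequence, and $k=4b$.

\begin{lem}\label{together}
For each $A\ge2$ there are $R\ge4$ and $c_1>0$ such that, eventually, a subset
of $E_k(R)$ of mass at least $c_1$ is quiet on a common range
$[n,An]\subset[a,b]$.
\end{lem}

\demo{Proof.} Outside the resonant case this follows from Lemmas \ref{calm}
and \ref{nobranch}. In the resonant case take $R=8q$, so that the frequencies
in $E_k(R)$ have boundedly many escapes in $[b/2q,2b)$. Put $l=a+\log b$, and
note that $l=o(b)$.

Let $v$ be a fixed generalized right eigenvector, with algebraic integer
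entries, for an expanding eigenvalue that is not active. Then
$zv=-gM^av=O(\rho^{b-a})$, and Liouville's inequality shows that this number
vanishes. Hence $g\in W$. By (\ref{jordan}), there are an active eigenvalue
$\mu=\theta^p$, with $1\le p<q$, and a generalized right eigenvector
$v\in\mathcal O^d$ for $\mu$, taken from a fixed basis, such that
$|gv|=\theta^{-pb+O(l)}$. The numbers
\[
y_1=\lambda^{a+d}z^uM^{-a}v_\lambda\ne0,\qquad y_2=\lambda^{a+d}z^uM^{-a}v
\]
lie in $\mathcal O$ and have size $e^{O(l)}$. By (\ref{approx}),
\[
\chi:=y_1Lv-y_2Lv_\lambda=y_1\,gv/\xi_0,\qquad\text{so}\quad
|\chi|=\theta^{-pb+O(l)}.
\]

For $y\in\mathcal O$, the trace of $yQ_{-n}v$ is an integer vector, and
$M^nQ_{-n}v=\mu^{n+d}v$. Pairing this trace with $\omega_n(\xi)$, for
$\xi\in\Xi$ and large $n$, gives
\[
\|\xi(Lv)y\mu^{n+d}\|\le n^C\size(y)\big(\|\omega_n(\xi)\|+\rho^n\big).
\]
The same holds with $\lambda,v_\lambda$ in place of $\mu,v$. Let
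$\xi\in E_k(R)$ and $pb\le i\le pb+b/2$. Apply these two estimates to the two
terms of $\xi\chi\theta^i$, with $n=i/p+O(1)$ and $n=i/q+O(1)$ respectively.
Together with (\ref{quiet}), they show that
\[
\|\xi\chi\theta^i\|<1/(4\theta),
\]
unless $i/p$ or $i/q$ is within $O(l)$ of an escape of $\xi$ in $[b/2q,2b)$.

Suppose now that $\xi,\xi'\in E_k(R)$ and that $\xi-\xi'$ has scale
$j\in[Cl,b/4q]$, where $C$ is large. There is an $i=pb+qj+O(l)$ in the above
range with $1/(2\theta)\le|(\xi-\xi')\chi\theta^i|\le1/2$. This $i$ is
exceptional for $\xi$ or for $\xi'$. Thus we can attach to each frequency a
bounded number of intervals of length $O(l)$, in such a way that $j$ always
lies in an interval attached to $\xi$ or to $\xi'$.

Take $A'$ from Lemma \ref{calm}, and fill $[Cl,b/4q]$ with disjoint ranges
$[n,A'n)$. Their number tends to infinity, while the intervals attached to one
frequency meet only boundedly many of them. So for one of the ranges, the
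frequencies whose intervals meet it have mass $o(1)$. The remaining
frequencies do not branch on that range, and Lemma \ref{calm} applies. \done

\demo{Proof of Theorem \ref{main}.} Take $A$ large, and let
$E'\subset E_k(R)$ and $[n,An]$ be given by Lemma \ref{together}. For
$\xi\in E'$, equations (\ref{expand}) and (\ref{approx}) show that the vectors
$z_n(\xi)^u$ and $z^uM^{n-a}$ lie within $O(\rho^{(A-1)n})$ of $\xi L^uM^n$
and $\xi_0L^uM^n$. The $2\times2$ minors of this pair of vectors are therefore
$O(\lambda^n\rho^{(A-1)n})$. They lie in a fixed number field, with bounded
denominators and size $O(\lambda^{2n})$. If $A$ is large, Liouville's
inequality makes them vanish. Hence
\[
z_n(\xi)^u=\kappa\,z^uM^{n-a}
\]
for a real number $\kappa$. Put $\xi^*=\kappa\xi_0$. Comparing
$L_0$-components in (\ref{expand}) and (\ref{approx}) gives
$\xi-\xi^*=O(\lambda^{-An})$, so $\kappa$ is bounded. Since $z_n(\xi)^s$ is
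also bounded, we have
\begin{equation}\label{star}
\omega_i(\xi^*)\equiv\kappa gM^i+O(\rho^{i-n})\pmod{\Z^d},\qquad i\ge n.
\end{equation}
In particular, $\xi^*$ is quiet on $[n+C,b-C]$.

The point $\xi^*$ is determined by $z_n(\xi)$, so it takes boundedly many
values on each interval of the $n$-grid. Apply Lemma \ref{annulus} to each of
them, and sum using Lemma \ref{basic}(c). We obtain a set $E''\subset E'$, of
mass at least $c_1/2$, on which
\[
\xi-\xi^*=O(\lambda^{-b}).
\]

Pass to a subsequence along which $\xi_0\to\bar\xi_0\ne0$, along which
$gM^b\to\bar g\in E_0\setminus\{0\}$, and along which $\mm_k$ has a weak limit
$\mm$. Let $F\subset\Xi$ be the compact set of all limits of points chosen
from subsequences of the sets $E''$. Every neighborhood of $F$ eventually
contains $E''$, so $\mm(F)\ge c_1/2$.

Let $\bar\xi\in F$, and take $\xi\in E''$ converging to $\bar\xi$ along a
subsequence on which $(\xi-\xi^*)\lambda^b$ has a limit $\zeta$. Put
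\[
\eta=(\bar\xi/\bar\xi_0)\,\bar g+\zeta L_0\in E^u.
\]
By (\ref{star}), $\omega_{b+i}(\xi)\to\eta M^i\pmod{\Z^d}$ for each $i\ge0$.
Since $S(\xi;b,2b)\le H$, we conclude that $\sum_{i\ge0}\|\eta M^i\|\le H$. As
in (\ref{expand}), some $\eta M^i$ is then the expanding part of an integer
vector. So $\eta$ belongs to a fixed countable set. The vectors $\bar g$ and
$L_0$ are independent, so $\eta$ determines $\bar\xi$. Thus $F$ is countable
and $\mm$ has an atom, contrary to Lemma \ref{basic}(d).

The bad times are therefore bounded. As $U$ and $V$ were arbitrary, weak
mixing implies topological mixing, for $\calT_f$ and for $\calS$. The
remaining implications follow from Theorem \ref{cs}. \done

\demo{Proof of Corollary \ref{cor}.} In (1) we have $E^s=0$. If
$\xi\in\Sigma$, then (\ref{expand}) shows that $\omega_n(\xi)$ is eventually
integral. Since the recurrence vectors span and the substitution matrix is
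invertible, $\xi$ times each tile length is rational. Conversely,
commensurable lengths give a nonzero eigenvalue. In (2), the minimal
polynomial of $\lambda$ shows that the pair is hyperbolic. By Solomyak's
theorem \cite{So}, a self-similar tiling space of the line is weakly mixing
exactly when $\lambda$ is not Pisot. \done

\noindent{\bf Examples}

\begin{enumerate}
\item The substitution $a\to b$, $b\to c$, $c\to aaac$ has characteristic
polynomial $x^3-x^2-3$, whose roots all have modulus greater than one. The
words $aa$, $bb$ and $cc$ occur, so $\calT_f$ is topologically mixing unless
the three lengths are commensurable. For unit lengths, the entries of $LM^n$
are all congruent to $1$ modulo $3$. Since $\det M=3$, they have no common
factor. Hence $\Sigma=\Z$, and the subshift is topologically mixing as well.

\item The substitution $a\to aaabc$, $b\to bbbca$, $c\to cccab$ has
eigenvalues $5,2,2$. It has constant length, so neither the subshift nor the
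self-similar tiling space is weakly mixing. Yet $\calT_f$ is topologically
mixing as soon as two of the lengths have irrational ratio.
\end{enumerate}

Our argument says nothing about pairs that are not hyperbolic, where
(\ref{quiet}) fails. In particular, it does not decide whether self-similar
tilings whose expansion factor is a Salem number are topologically mixing.

\end{document}
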